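\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Tt}{\mathsf{T}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}

\begin{document}
\title{Transmit Correlation Diversity with Feedback: Capacity Within a Doubling of the Coherence Time, and the Exact Cost of Training}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Differences among the users' transmit correlation matrices can reduce the training overhead of a frequency-division duplex (FDD) downlink. Matching converses have been available for orthogonal eigenspaces, but not for general overlapping ones. This paper studies the block-fading broadcast channel with $M$ transmit antennas, $K$ users, causal feedback, no free channel state information, and \emph{arbitrary} correlation matrices. We give a scheme that consists of one pilot matrix and a space-time precoder determined by it. Per fading block, this scheme at coherence time $2T$ does as well as every code at coherence time $T$, even if the receivers of that code cooperate. The comparison holds for every weighted sum rate, up to a gap of $O((M+K)\log(2MKT))$ bits per channel use that depends on neither the SNR nor the correlation matrices. We also find the exact sum degrees of freedom when the channel matrix has full row rank and $T$ is large enough. In the beam-domain model of massive MIMO, $T\ge 2K$ suffices, and the training cost of each active beam equals the number of users that see it. For shorter blocks, we show that purely spatial pre-beamforming can lose a factor polynomial in $K$.
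\end{abstract}

\section{Introduction}

An FDD base station learns its channels from downlink pilots and uplink feedback. Under uncorrelated fading, the pilots limit the multiplexing gain to $m(1-m/T)$ with $m=\min(M,K,\lfloor T/2\rfloor)$, which never exceeds $T/4$~\cite{ZT,JSDM}. Spatial correlation can lift this ceiling. Adhikary \emph{et al.}~\cite{JSDM} introduced joint spatial division and multiplexing (JSDM), in which groups of users with orthogonal eigenspaces are trained in parallel. Nam, Caire, and Ha~\cite{NCH} characterized the resulting multiplexing gain, known as the gain of \emph{transmit correlation diversity}.

Eigenspaces usually overlap, and many designs address this case. Jiang \emph{et al.}~\cite{Jiang} and Bazzi and Xu~\cite{Bazzi} optimized the pilots for unequal correlation matrices. Khalilsarai \emph{et al.}~\cite{ACS} proposed active channel sparsification, which switches beams off until a short pilot sequence suffices. Zhang, Ngo, Yang, and Nosratinia~\cite{ZNYN} combined pre-beamforming with product superposition. They obtained achievable regions for overlapping eigenspaces and applied them to FDD massive MIMO. Their outer bound concerns two users who are given their channels. More recent converses treat the compression of the feedback~\cite{Chen,Park}, or point-to-point links with unknown path directions~\cite{Xiong}.

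These works leave open how much correlation diversity can offer in general, and which architecture delivers it. A converse must cover codes that use no pilots, adapt each symbol to the feedback, and act on many power levels at once. It must also hold for every arrangement of the $K$ eigenspaces.

The contributions of this paper are the following.
\begin{enumerate}
\item For arbitrary correlation matrices and all $M$, $K$, $T$, we determine the capacity region up to a constant gap and a factor of two in the coherence time (Theorem~\ref{thm:main}). The two bounds are the same log-determinant expression, maximized over a pilot matrix. No rank deficiency is assumed. As a consequence, in the presence of feedback, full receiver cooperation is worth at most a doubling of the coherence time (Corollary~\ref{cor:coop}).

\item When the channel matrix has full row rank and $T$ exceeds a threshold, we find the sum capacity up to $O(1)$ for arbitrary eigenspaces (Theorem~\ref{thm:exact}). The training overhead is the value of a rank minimization.

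\item For commuting correlation matrices, the usual model of large arrays, the threshold is at most $2K$ and a greedy algorithm computes the overhead (Theorem~\ref{thm:beam}). We also show that spatial pre-beamforming cannot replace the space-time precoder of Theorem~\ref{thm:main} (Example~\ref{ex:gap}).
\end{enumerate}

The main new step is an entropy inequality (Lemma~\ref{lem:key}) that turns the codewords of an arbitrary code into good pilot matrices. Several tools are borrowed. We use the duality bound of~\cite{LM} with a maximum-likelihood output density, as in~\cite{Shtarkov}. We bound a volume through B\'ezout's theorem, in the manner of tame geometry~\cite{YC}; Jacobians and B\'ezout's theorem were used for noncoherent \emph{lower} bounds in~\cite{Koliander}. Modulo precoding is due to Tomlinson~\cite{Tomlinson} and to Harashima and Miyakawa~\cite{HM}. Selecting beams through matchings comes from~\cite{ACS}.

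\textit{Notation:} $\|\cdot\|$ is the Euclidean or Frobenius norm, $\preceq$ is the semidefinite order, and $[n]=\{1,\dots,n\}$. The rows of $A$ indexed by $\Sc$ form $A_\Sc$. A standard Gaussian array has i.i.d.\ $\mathcal{CN}(0,1)$ entries. We write $\psi(\Gamma)=\log\det(I+\Gamma\Gamma^\Hh)$, with logarithms to base 2. In Sections~\ref{sec:prelim} and~\ref{sec:rate} and in the Appendix, the constants in $O(\cdot)$ are absolute. In Theorems~\ref{thm:exact} and~\ref{thm:beam}, Proposition~\ref{prop:stagger}, and their proofs, they may depend on $M$, $K$, $T$ and the correlation matrices, but not on the SNR.

\section{System Model}

A base station with $M$ antennas serves $K$ single-antenna users. In a block of $T$ channel uses it sends $X\in\CC^{M\times T}$, and User~$k$ receives the row vector
\begin{equation}
y_k=\sqrt\rho\,h_kX+w_k ,
\end{equation}
where $w_k$ is standard Gaussian and $\rho$ is the SNR. Averaged over the blocks of a codeword, $\EE\|X\|^2\le T$. The rows $y_k$, $h_k$, $w_k$ form the matrices $Y$, $H$, $W$.

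\subsubsection{Channel Correlation}
We have $h_k=g_k\Rm_k^{1/2}$, where the $g_k\in\CC^{1\times M}$ are standard Gaussian and independent across users and blocks. The matrices $\Rm_k\succeq0$ are arbitrary and include the path losses. Let $r=\max_k\rank\Rm_k\ge1$. For any $X\in\CC^{M\times T}$, define
\begin{equation}\label{eq:AEF}
A_k=\sqrt\rho\,\Rm_k^{1/2}X,\qquad E_k=(I_M+A_kA_k^\Hh)^{-1},\qquad F_k=(I_T+A_k^\Hh A_k)^{-1/2}.
\end{equation}
Thus $y_k=g_kA_k+w_k$. For fixed $X$, the matrix $E_k$ is the error covariance of the MMSE estimate of $g_k$, and $F_k$ whitens $y_k$.

\subsubsection{Channel Information Availability}
All terminals know the $\Rm_k$, and none is given $H$. Each transmitted vector may depend on the messages, on private randomness, and on all earlier outputs of all users. This is the perfect, instantaneous feedback assumed for FDD in~\cite{ZNYN}. Each user decodes from its own outputs only.

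\subsubsection{Achievable Rate and DoF}
The users have independent messages, with rates $R_k$ in bits per channel use. The capacity region is convex, so it is determined by the weighted sum capacities
\[
C_T(\mu)=\sup\sum_k\mu_kR_k,\qquad \mu\in[0,1]^K .
\]
Given $\mu$, we label the users so that $\mu_1\ge\dots\ge\mu_K\ge\mu_{K+1}=0$. The sum capacity is $C_T(\mathbf 1)$, and its pre-log is the sum degrees of freedom (DoF). We write $C_T^{\rm coop}$ for the capacity with feedback when a single receiver holds all $K$ outputs.

\section{Preliminaries and Useful Results}\label{sec:prelim}

\begin{lemma}[Cooperative bound with feedback]\label{lem:cut}
Take a code that spans $n$ blocks, and let $(X,H,W,Y)$ be the variables of a uniformly chosen block. Then $\EE\|X\|^2\le T$ and $\EE[y_kF_k^2y_k^\Hh]=T$ for every $k$. For every $\Sc\subseteq[K]$ and every probability density $q$,
\begin{equation}\label{eq:cut}
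\frac1n I(\text{messages};Y_\Sc^n)\le
\EE\Big[-\log q(Y_\Sc)-\sum_{k\in\Sc}\psi(A_k)\Big].
\end{equation}
\end{lemma}

\begin{proof}
At time $t$ of a block, condition on the messages, the private randomness, and all earlier outputs. This fixes the first $t$ columns of $X$. The encoder contributes no factor involving the $g_k$ to the likelihood. Hence the $g_k$ are independent and Gaussian, with the posterior they would have had if those columns had been fixed in advance.

The outputs $y_k(t)$, $k\in[K]$, are therefore conditionally independent with laws $\mathcal{CN}(m_{kt},\sigma_{kt}^2)$. Here $m_{kt}$ and $\sigma^2_{kt}$ are the one-step predictor and prediction variance for the covariance $I+A_k^\Hh A_k$. Cholesky factorization gives the identities
\[
\sum_t\log\sigma_{kt}^2=\psi(A_k),\qquad
\sum_t\frac{|y_k(t)-m_{kt}|^2}{\sigma_{kt}^2}=y_kF_k^2y_k^\Hh .
\]
Each term of the second sum has mean one. By the first identity, and since conditioning reduces entropy, $h(Y_\Sc^n\,|\,\text{messages})\ge n\sum_{k\in\Sc}\EE\psi(A_k)$. Finally, $h(Y_\Sc^n)\le n\,\EE[-\log q(Y_\Sc)]$.
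\end{proof}

By Fano's inequality, the right side of \eqref{eq:cut} bounds $T\sum_{k\in\Sc}R_k$ up to a vanishing term, even if the users in $\Sc$ cooperate. Feedback makes $X$ depend on $H$ and $W$, so we never assume that they are independent.

\begin{lemma}[Log-determinant estimates]\label{lem:logdet}
The following hold for matrices with $d$ rows.
\begin{enumerate}
\item[(a)] $|\psi(\Gamma)-\psi(\Gamma')|\le d\log(2+2\|\Gamma-\Gamma'\|^2)$. Also, $0\le\psi(a\Gamma)-\psi(\Gamma)\le d\log|a|^2$ for $|a|\ge1$.
\item[(b)] Let $\Gamma(g)$ be complex-linear in a standard Gaussian $g\in\CC^\nu$, and put $\bar\psi=\EE\psi(\Gamma(g))$. For every $g_0$,
\[
\psi(\Gamma(g_0))\le\bar\psi+d\big(2+\log(1+\|g_0\|^2)\big).
\]
Consequently, $\EE|\psi(\Gamma(g))-\bar\psi|\le2d(2+\log(1+\nu))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) follows from $\Gamma\Gamma^\Hh\preceq2\Gamma'\Gamma'^\Hh+2\|\Gamma-\Gamma'\|^2I$. The second holds eigenvalue by eigenvalue.

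For (b), assume $g_0\ne0$. Write $g=\zeta e+g_\perp$, where $e=g_0/\|g_0\|$, $\zeta\sim\mathcal{CN}(0,1)$, and $g_\perp\perp e$. By the Cauchy--Binet formula, $z\mapsto\psi(\Gamma(\zeta e+zg_\perp))$ is the logarithm of a sum of squared moduli of polynomials, so it is subharmonic. Averaging over the phase of $g_\perp$ gives $\bar\psi\ge\EE\psi(\Gamma(\zeta e))$. By (a),
\[
\psi(\Gamma(g_0))\le\psi(\Gamma(\zeta e))+d\log\big[(1+\|g_0\|^2)(1+|\zeta|^{-2})\big],
\]
and $\EE\log(1+|\zeta|^{-2})<2$. The last claim follows from $\EE|\psi-\bar\psi|=2\EE(\psi-\bar\psi)^+$ and Jensen's inequality.
\end{proof}

Both of our schemes use the following building block. The receivers in it need no channel knowledge.

\begin{lemma}[Successive modulo precoding]\label{lem:thp}
A transmitter chooses a vector $u$ with $\|u\|\le1$ and produces $z=c+\Gamma(g)u+w\in\CC^d$, where $\Gamma(g)$ is as in Lemma~\ref{lem:logdet}. It holds estimates $(\hat c,\hat\Gamma)$ such that
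\[
\EE\big[\|c-\hat c\|^2+\|\Gamma-\hat\Gamma\|^2+\|w\|^2\big]\le\sigma^2 .
\]
Let $v_1,\dots,v_d$ be i.i.d.\ uniform on $\{0,\dots,2^\ell-1\}^2\subset\mathbb Z[\mathrm i]$, independent of $(\hat c,\hat\Gamma)$. For large enough $\ell$, there is a rule $u=u(v,\hat c,\hat\Gamma)$ such that, for all $j\le d$,
\[
\sum_{i\le j}I(v_i;z_i)\ge\EE\psi(\Gamma_{[j]})-O(d\kappa),\qquad\kappa=\log(2+d+\nu+\sigma^2).
\]
\end{lemma}

\begin{proof}
Put $G=\hat\Gamma/\sqrt d$ and factor $I+GG^\Hh=\Lambda\Lambda^\Hh$, with $\Lambda$ lower triangular. Its diagonal entries satisfy $\lambda_i\ge1$ and $\sum_{i\le j}\log\lambda_i^2=\psi(G_{[j]})$. Let $s_i=\lfloor\log\lambda_i\rfloor$. Choose $\xi_1,\dots,\xi_d$ in turn, with $|\xi_i|^2\le1/2$, so that $a=\Lambda\xi$ satisfies
\[
\hat c_i+a_i\in v_i+2^{s_i}\mathbb Z[\mathrm i].
\]
This is possible because $2^{s_i}\le\lambda_i$. Set $b=(I+GG^\Hh)^{-1}a$ and $u=G^\Hh b/\sqrt d$. Then
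\[
d\|u\|^2+\|b\|^2=a^\Hh(I+GG^\Hh)^{-1}a=\|\xi\|^2\le d/2,
\]
so $u$ is feasible. Since $\hat\Gamma u=a-b$, we have $z=\hat c+a+\eta$ with $\EE\|\eta\|^2\le4(\sigma^2+d)$.

Let $\bar\eta_i$ be $\eta_i$ rounded down to $\mathbb Z[\mathrm i]$. The triple $(z_i,s_i,\bar\eta_i)$ determines $v_i$ modulo $2^{s_i}$, and $s_i$ is independent of $v_i$. In terms of discrete entropies,
\[
I(v_i;z_i)\ge2\,\EE\min(s_i,\ell)-H(s_i)-H(\bar\eta_i).
\]
The second-moment bound gives $H(\bar\eta_i)=O(\kappa)$. Lemma~\ref{lem:logdet} gives $\EE|\psi(G_{[i]})-\EE\psi(\Gamma_{[i]})|=O(d\kappa)$ for every $i$. Hence the integer $s_i$ has mean absolute deviation $O(d\kappa)$ from a constant, and $H(s_i)=O(\kappa)$. Now take $\ell$ large and use $\sum_{i\le j}2s_i\ge\psi(G_{[j]})-2j$.
\end{proof}

\section{$K$-User Broadcast Channel: Rate Analysis}\label{sec:rate}

Fix a pilot matrix $\Pi\in\CC^{M\times T}$ and evaluate \eqref{eq:AEF} at $X=\Pi$. The pilot defines a norm on data matrices $B\in\CC^{M\times T}$:
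\begin{equation}\label{eq:norm}
\|B\|_\Pi^2=\|B\|^2+\rho\sum_{k=1}^K\big\|E_k^{1/2}\Rm_k^{1/2}BF_k\big\|^2 .
\end{equation}
The first term is the transmit energy. The $k$th term of the sum is the energy that leaks through the estimation error of User~$k$ and survives the receive filter $F_k$. We have $\|B\|_\Pi^2=(\vect B)^\Hh Q\vect B$, where
\[
Q=Q(\Pi)=I_{MT}+\rho\sum_{k=1}^K(F_k^2)^\Tt\otimes\Rm_k^{1/2}E_k\Rm_k^{1/2}.
\]
In the coordinates $u=Q^{1/2}\vect B$, the filtered signal $\sqrt\rho\,h_kBF_k$ is the transpose of $\Gamma_ku$, with
\[
\Gamma_k=\sqrt\rho\,(F_k^\Tt\otimes h_k)\,Q^{-1/2}.
\]
Stack the $\Gamma_k$, $k\in\Sc$, into $\Gamma_\Sc=\Gamma_\Sc(\Pi,g)$, which is linear in $g$. Define
\begin{align}
\varphi_\Sc(\Pi)&=\EE\psi(\Gamma_\Sc)
=\EE\log\det\Big(I+\rho\,Q^{-1}\sum_{k\in\Sc}(F_k^2)^\Tt\otimes h_k^\Hh h_k\Big),\label{eq:phi}\\
L_T(\mu)&=\max_{\|\Pi\|^2\le T}\ \sum_{j=1}^K(\mu_j-\mu_{j+1})\,\varphi_{[j]}(\Pi).
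\end{align}

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Put $\gamma=c_0(M+K)\log(2MKT)$. For all $M,K,T$, all $\rho>0$, all correlation matrices, all $\mu\in[0,1]^K$, and every integer $\tau$ with $\min(r,T)\le\tau\le T$,
\begin{equation}\label{eq:main}
T\,C_T(\mu)-\gamma T\ \le\ L_T(\mu)\ \le\ (T+\tau)\,C_{T+\tau}(\mu)+\gamma T .
\end{equation}
The right inequality is attained with $\tau$ pilot symbols followed by $T$ precoded data symbols. For $\mu=\mathbf1$, the left inequality also holds with $C_T^{\rm coop}$ in place of $C_T(\mu)$.
\end{theorem}

Taking $\tau=T$ gives the following.

\begin{corollary}\label{cor:coop}
For all correlation matrices and every SNR,
\[
\tfrac12\,C_T^{\rm coop}-\gamma\ \le\ C_{2T}(\mathbf1)\ \le\ C_{2T}^{\rm coop}.
\]
\end{corollary}

\begin{remark}
To interpret the scheme, fix $\Pi$ and let $\rho\to\infty$. Then $E_k$ and $F_k$ tend to the projectors onto the left and right kernels of $\Rm_k^{1/2}\Pi$. User~$k$ listens only in the temporal directions in which the pilot was invisible to it. The untrained part of its channel must be nulled in those directions alone, and it may carry interference in all the others.
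\end{remark}

\begin{remark}
A user with $N_k$ antennas and independent fading across them can be split into $N_k$ users of equal weight. The outer bound lets these users cooperate, and the scheme does not need them to. Theorem~\ref{thm:main} therefore holds with $K$ replaced by $\sum_kN_k$. Its outer bound also applies to the Rayleigh-fading case of the no-feedback channel in~\cite{ZNYN}.
\end{remark}

\subsection{Achievability}

Let $\Pi$ attain $L_T(\mu)$. If $\tau=T$, the training phase sends $\Pi'=\Pi$.

If $r\le\tau<T$, we first shorten the pilot. Let $V_k\in\CC^{r\times T}$ have orthonormal rows whose span contains the row space of $A_k$. Let $\Phi\in\CC^{T\times r}$ be standard Gaussian. The least squared singular value of the $r\times r$ standard Gaussian matrix $V_k\Phi$ is exponential with mean $1/r$~\cite{Edelman}. With probability at least $3/4$, it therefore exceeds $1/(4Kr)$ for every $k$. With probability at least $1/2$, $\|\Pi\Phi\|^2\le2rT$. Fix a $\Phi$ with both properties, and send $\Pi'=\Pi\Phi/\sqrt{2T}$ padded with zeros.

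In both cases $\|\Pi'\|^2\le\tau$. The matrices $A_k'$ and $E_k'$ of the pilot actually sent satisfy
\[
A_k'A_k'^\Hh\succeq\frac{A_kA_k^\Hh}{8KT^2},\qquad\text{and hence}\qquad E_k'\preceq8KT^2E_k .
\]

From the feedback, the base station forms the MMSE estimates $\hat g_k$ and the matrix $\hat\Gamma=\Gamma_{[K]}(\Pi,\hat g)$. By the definition of $Q$,
\[
\EE\|\Gamma_{[K]}-\hat\Gamma\|^2\le8KT^2\tr\big(Q^{-1}(Q-I)\big)\le8MKT^3 .
\]
In the data phase it sends $B$ with $\vect B=Q^{-1/2}u$. Since $\|B\|\le\|u\|\le1$, the power constraint holds. User~$k$ multiplies its $T$ data outputs by the fixed matrix $F_k$. The stacked result is $z=\Gamma_{[K]}u+w$, with $\EE\|w\|^2\le KT$.

Apply Lemma~\ref{lem:thp} with $d=KT$ and $c=\hat c=0$, and give each user the $T$ symbols that belong to its outputs. The rule uses only the current block. With independent random codebooks, each user therefore sees a memoryless channel from its symbols to its outputs. Because the symbols are independent, the mutual information $I_k$ of this channel is at least the sum of its $T$ terms $I(v_i;z_i)$. Hence
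\[
\sum_{k\le j}I_k\ge\varphi_{[j]}(\Pi)-O(KT\log(2MKT))\qquad\text{for all }j .
\]
The rates $I_k/(T+\tau)$ are achievable. Weighting by $\mu_j-\mu_{j+1}$ and summing proves the right inequality of \eqref{eq:main}.

\subsection{Outer Bound}

The next lemma bounds the output entropy of any code by the rate that its codewords would support \emph{as pilots}.

\begin{lemma}\label{lem:key}
Let $\Sc\subseteq[K]$ be nonempty and $d=|\Sc|T$. There is a probability density $q$ on $\CC^{|\Sc|\times T}$ such that, for all $X\in\CC^{M\times T}$ and all $y=(y_k)_{k\in\Sc}$,
\begin{equation}\label{eq:key}
-\log q(y)\le\sum_{k\in\Sc}\psi(A_k)+\varphi_\Sc(X)+d\log(1+\chi)+O\big(\chi+\|X\|^2+(M+K)T\log(2MKT)\big).
\end{equation}
Here $A_k$ and $F_k$ are evaluated at $X$, and $\chi=\sum_{k\in\Sc}y_kF_k^2y_k^\Hh$.
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

Insert this $q$ into Lemma~\ref{lem:cut}. The terms $\psi(A_k)$ cancel, $\EE\chi=d$, and $\EE\|X\|^2\le T$. Up to Fano's term, for every $\Sc$,
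\begin{equation}\label{eq:sub}
T\sum_{k\in\Sc}R_k\le\EE\varphi_\Sc(X)+O\big((M+K)T\log(2MKT)\big).
\end{equation}

It remains to enforce the pilot constraint. Let $\alpha^2=\max(1,\|X\|^2/T)$ and $\Pi=X/\alpha$. Passing from $X$ to $\Pi$ increases $E_k$ and $F_k^2$ in the semidefinite order, each by at most a factor $\alpha^2$. Thus $Q(\Pi)\preceq\alpha^4Q(X)$, while the sum in \eqref{eq:phi}, which has rank at most $d$, can only increase. It follows that
\[
\varphi_\Sc(X)\le\varphi_\Sc(\Pi)+2d\log\alpha^2,\qquad\EE\log\alpha^2\le1 .
\]
The law of $\Pi$ does not depend on $\Sc$. Take $\Sc=[j]$ in \eqref{eq:sub}, weight by $\mu_j-\mu_{j+1}$, and sum over $j$. This gives the left inequality of \eqref{eq:main}. The case $\Sc=[K]$ gives the bound on $C_T^{\rm coop}$, and Theorem~\ref{thm:main} is proved.

\section{$K$-User Broadcast Channel: DoF Analysis}

We now fix the correlation matrices and let $\rho\to\infty$. For long blocks the factor of two can be removed. The scheme drops the common training phase: each user is served as soon as its own channel is known, and its data helps to train the others.

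\begin{proposition}\label{prop:stagger}
Let $P$ be a pre-beamforming matrix such that $H_\Sc P$ has full row rank almost surely, and let $t_k=\rank(\Rm_kP)$. Then the sum rate $\sum_{k\in\Sc}(1-t_k/T)^+\log\rho-O(1)$ is achievable.
\end{proposition}

\begin{proof}
Discard the users with $t_k\ge T$, scale $P$ so that $\|P\|\le1$, and put $D_k=\Rm_k^{1/2}P$. Choose generic vectors $p_1,\dots,p_T$ of norm at most $1/2$, so that each $D_k[p_1\cdots p_{t_k}]$ has rank $t_k$. By continuity there is an $\epsilon\in(0,1/2]$ such that, whenever all $\|u_t\|\le1$, the matrix
\[
Z_k=D_k\,[\,p_1+\epsilon u_1\ \cdots\ p_{t_k}+\epsilon u_{t_k}\,]
\]
has least singular value at least $\epsilon$.

At time $t$, send $P(p_t+\epsilon u_t)$. The columns of $Z_k$ span the column space of $D_k$, so $Z_kZ_k^\dagger D_k=D_k$, where $\dagger$ is the pseudoinverse. The base station multiplies the first $t_k$ outputs of User~$k$ by $Z_k^\dagger D_k$. This gives $\sqrt\rho\,h_kP$ with an error of norm at most $\|w_k\|\|D_k\|/\epsilon$.

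Let $\Sc_t=\{k\in\Sc:t_k<t\}$. If $\Sc_t$ is empty, set $u_t=0$. Otherwise choose $u_t$ by Lemma~\ref{lem:thp}, with fresh symbols and with
\[
c=\sqrt\rho\,H_{\Sc_t}Pp_t,\qquad\Gamma=\epsilon\sqrt\rho\,H_{\Sc_t}P .
\]
The parameter $\sigma^2$ does not depend on $\rho$. Also $\EE\psi(\Gamma)\ge|\Sc_t|\log\rho-O(1)$, because the logarithm of the modulus of a nonzero polynomial is Gaussian-integrable. The symbols are independent, so the mutual information of a user's block is at least the sum over its slots. Finally, $\sum_t|\Sc_t|=\sum_{k\in\Sc}(T-t_k)^+$.
\end{proof}

Suppose that $H$ has rank $K$ almost surely, so that all users can be served at once. Define the \emph{training cost}
\begin{equation}\label{eq:omega}
\omega=\min\Big\{\sum_{k=1}^K\rank(\Rm_kP)\ :\ P\in\CC^{M\times K},\ \det(HP)\ne0\text{ almost surely}\Big\}.
\end{equation}

\begin{theorem}\label{thm:exact}
If $H$ has rank $K$ almost surely, there is a $T_0=T_0(\Rm_1,\dots,\Rm_K)$ such that, for all $T\ge T_0$,
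\begin{equation}\label{eq:exact}
C_T(\mathbf1)=\Big(K-\frac\omega T\Big)\log\rho+O(1).
\end{equation}
The same expansion holds for $C_T^{\rm coop}$.
\end{theorem}

\begin{proof}
For $T\ge K$, achievability follows from Proposition~\ref{prop:stagger}. For the converse, let $\rho\ge1$ and apply Lemma~\ref{lem:cut} with
\[
q(Y)\propto\det(YY^\Hh)^{-(T-K)}\big(1+\|Y\|^2/\rho\big)^{-K^2-1}.
\]
The map $Y\mapsto S=YY^\Hh$ sends Lebesgue measure to a constant times $\det(S)^{T-K}dS$. The normalizing factor is therefore a finite constant times $\rho^{K^2}$.

Put $\beta=(1+\|X\|^2)(1+\|H\|^2+\|W\|^2)$. Then $\EE\log\beta=O(1)$ and $\|Y\|^2\le2\rho\beta$. So it suffices to prove the pointwise bound
\begin{equation}\label{eq:pointwise}
(T-K)\log\det(YY^\Hh)-\sum_k\psi(A_k)\le\big(K(T-K)-\omega\big)\log\rho+O(1+\log\beta).
\end{equation}

On the compact set of matrices $\Xi\succeq0$ with $\tr\Xi\le1$, define two continuous semialgebraic functions.
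\begin{itemize}
\item Let $v(\Xi)\le1$ be the maximum of $\det(H_0\Xi H_0^\Hh)$ over all $H_0$ with $\|H_0\|\le1$ whose $k$th row lies in the row space of $\Rm_k$, for each $k$.
\item Let $e(\Xi)$ be the coefficient of $\rho^\omega$ in $\prod_k\det(I+\rho\Rm_k^{1/2}\Xi\Rm_k^{1/2})$. All coefficients of this polynomial in $\rho$ are nonnegative.
\end{itemize}
If $v(\Xi)>0$, some $K$ columns of $\Xi^{1/2}$ form a matrix $P$ for which $\det(HP)$ is a nonzero polynomial in $g$. This $P$ is feasible in \eqref{eq:omega}. Hence $\sum_k\rank(\Rm_k\Xi^{1/2})\ge\omega$, and $e(\Xi)>0$. So $v$ vanishes wherever $e$ does. The {\L}ojasiewicz inequality~\cite[Cor.~2.6.7]{BCR} then gives constants $\theta,c_1>0$ with $v^\theta\le c_1e$ on the whole set. We take $T_0=K+\max(\theta,\omega)$.

Now let $\Xi=XX^\Hh/(1+\|X\|^2)$ and $H_0=H/\|H\|$. Since $YY^\Hh\preceq2\beta(I+\rho H_0\Xi H_0^\Hh)$,
\[
\log\det(YY^\Hh)\le K\log\rho+\log\max\big(v(\Xi),\rho^{-1}\big)+O(1+\log\beta).
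\]
If $v(\Xi)\ge1/\rho$, use
\[
\sum_k\psi(A_k)\ge\log\big(\rho^\omega e(\Xi)\big)\ge\omega\log\rho+\theta\log v(\Xi)-O(1)
\]
and $T-K\ge\theta$. If $v(\Xi)<1/\rho$, use $\psi(A_k)\ge0$ and $T-K\ge\omega$. In both cases \eqref{eq:pointwise} follows.
\end{proof}

\section{Application in Massive MIMO}

For large uniform arrays, the correlation matrices are commonly modeled as diagonal in a shared basis of beams~\cite{JSDM,ACS}. We therefore assume that they commute, and we work in that basis. Let $\Ac_k\subseteq[M]$ be the set of beams with nonzero gain to User~$k$. The sets $\Ac_k$ may overlap in any way. Let $\deg(b)=|\{k:b\in\Ac_k\}|$ and $\Delta=\max_b\deg(b)\le K$.

\subsection{The Exact Cost of Training}

Call a set of beams \emph{matchable} if its elements can be assigned to distinct users who see them. The matchable sets are the independent sets of a transversal matroid~\cite{EF}. The matrix $H$ has rank $K$ almost surely exactly when the bases of this matroid have size $K$.

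\begin{theorem}\label{thm:beam}
Suppose that the $\Rm_k$ commute and $H$ has rank $K$ almost surely. Then \eqref{eq:exact} holds for all $T\ge K+\Delta$, and in particular for all $T\ge2K$, with
\begin{equation}\label{eq:greedy}
\omega=\min_{\Bc\text{ matchable},\ |\Bc|=K}\ \sum_{b\in\Bc}\deg(b).
\end{equation}
\end{theorem}

A minimizer is found greedily: scan the beams in order of increasing degree, and keep each one that preserves matchability. Uncorrelated fading gives $\omega=K^2$, which recovers $K(1-K/T)$. Orthogonal groups of $K'$ users give $\omega=KK'$, as in JSDM.

\begin{proof}
Denote the minimum in \eqref{eq:greedy} by $\omega'$. If $P$ selects the beams of a basis $\Bc$, it is feasible in \eqref{eq:omega}, and $\sum_k\rank(\Rm_kP)=\sum_{b\in\Bc}\deg(b)$. Thus $\omega\le\omega'$. We prove \eqref{eq:pointwise} with $\omega'$ in place of $\omega$. Together with Proposition~\ref{prop:stagger}, this forces $\omega=\omega'$ and proves the theorem.

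Let $f(\Ac)=\psi(\sqrt\rho X_\Ac)$. Up to a term linear in $|\Ac|$, this is a Gaussian entropy, so $f$ is submodular. It is also nondecreasing, with $f(\emptyset)=0$. Moreover, $\psi(A_k)\ge f(\Ac_k)-O(1)$.

We have $\det(YY^\Hh)=\|y_1\wedge\dots\wedge y_K\|^2$. Expand this exterior product in the rows $\sqrt\rho\,x_b$ of $\sqrt\rho X$ and the rows of $W$. Each term is a minor of $H$ on some column set $\Bc$, times $\bigwedge_{b\in\Bc}\sqrt\rho\,x_b$, wedged with some rows of $W$. The minor vanishes unless $\Bc$ is matchable, and $\|\bigwedge_{b\in\Bc}\sqrt\rho\,x_b\|^2\le2^{f(\Bc)}$. Every matchable set extends to a basis. Hence, for some basis $\Bc$ depending on $X$,
\[
\log\det(YY^\Hh)\le f(\Bc)+O(1+\log\beta).
\]

Order $\Bc$, and let $\delta_b$ be the increment of $f$ when $b$ is added to its predecessors. Then $0\le\delta_b\le\log\rho+\log\beta$ and $f(\Bc)=\sum_{b\in\Bc}\delta_b$. Monotonicity and submodularity give $f(\Ac_k)\ge\sum_{b\in\Ac_k\cap\Bc}\delta_b$. The left side of \eqref{eq:pointwise} is therefore at most
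\[
\sum_{b\in\Bc}\big(T-K-\deg(b)\big)\delta_b+O(1+\log\beta).
\]
All the coefficients are nonnegative, and their sum is at most $K(T-K)-\omega'$. The bound follows.
\end{proof}

\subsection{Short Blocks: Pre-Beamforming Is Not Enough}

A spatial design, such as JSDM or sparsification, fixes $P$ and then trains and separates the effective channels $h_kP$. At coherence time $T'$, it serves a set $\Sc$ for which $H_\Sc P$ has full row rank and $\rank(\Rm_kP)<T'$ for all $k\in\Sc$. Its sum DoF is at most $|\Sc|$.

Such designs can be far from optimal when $K\gg T$. The example below uses alignment of the kind found in topological interference management~\cite{Jafar}. Intersection patterns of set systems were used for related separations in index coding~\cite{LS}.

\begin{example}\label{ex:gap}\normalfont
Let $n$ be a large multiple of 4. Index both users and beams by the subsets of $[n]$ whose size is not $n/4$, so that $K=M\ge2^{n-1}$. Let
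\[
\Ac_k=\{k\}\cup\{b:|k\cap b|=n/4\}.
\]
Using indicator vectors, put $v_b=(\mathbf1_b,1)$ and $u_k=(\mathbf1_k,-n/4)$. For $b\in\Ac_k$, the inner product $\langle v_b,u_k\rangle=|k\cap b|-n/4$ is nonzero only when $b=k$.

Take $T=2n+2$, and let beam $b$ send a fixed multiple of $(v_b,s_bv_b)$, where $s_b$ is a data symbol. User~$k$ correlates each half of the block with $u_k$. It obtains one pilot and one data symbol, both free of interference. The sum DoF is thus at least $K/T$. By Theorem~\ref{thm:main}, the scheme of Section~\ref{sec:rate} achieves at least $K/(2T)=\Omega(K/\log K)$ at coherence time $2T$.

Now consider a spatial design at any coherence time $T'$. Some set $\Bc$ of $|\Sc|$ rows of $P$ is linearly independent, so $|\Ac_k\cap\Bc|<T'$ for all $k\in\Sc$. Keep each beam of $\Bc$ independently with probability $1/(2T')$, and call the result $\Bc'$. Let $\Sc'$ consist of the users in $\Sc$ that see no beam of $\Bc'$. Counting pairs $(k,b)$ with $b\notin\Ac_k$ gives
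\[
\EE\big[|\Sc'||\Bc'|\big]\ge\frac{|\Sc|(|\Sc|-T')}{4T'} .
\]
Frankl and R\"odl~\cite{FR} proved that two families of subsets of $[n]$ with no cross-intersection of size $n/4$ have sizes whose product is at most $(4-\epsilon)^n$, for an absolute $\epsilon>0$. This applies to $\Sc'$ and $\Bc'$. Hence
\[
|\Sc|\le T'+2\sqrt{T'}\,(4-\epsilon)^{n/2}=O(T'K^{1-\epsilon'})
\]
for an absolute $\epsilon'>0$. Spatial designs thus lose a polynomial factor in $K$, even when their coherence time is longer by any polylogarithmic factor.
\end{example}

\section{Discussion and Conclusion}

For every set of correlation matrices, one pilot matrix and the precoder it induces capture the whole benefit of transmit correlation diversity, up to a constant gap and a doubling of the coherence time. Noncoherent signaling, product superposition, adaptive training, and receiver cooperation cannot improve on this scheme by more than that. For long blocks and a channel matrix of full row rank, the cost of training is known exactly.

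Several questions remain. We have not shown that the factor of two in Theorem~\ref{thm:main} is necessary. All our converses let receivers cooperate, and an exact result for short blocks or rank-deficient $H$ may need a bound that does not. The threshold $T_0$ is explicit only in the commuting case. The gap $\gamma$ is not optimized, and the maximization over $\Pi$ is in general nonconvex. Finally, we have not charged for the feedback link, although the scheme of Theorem~\ref{thm:main} feeds back only $\min(r,T)$ symbols per user and block.

\appendix[Proof of Lemma~\ref{lem:key}]

The idea is that the norm \eqref{eq:norm} measures how fast the graphs of the matrices $A_k$ move in a Grassmannian. A Grassmannian is bounded whatever the SNR, so algebraic sets of bounded degree have bounded volume in this metric.

Regard $(X,y)$ as a point of $\mathbb R^{2MT}\times\mathbb R^{2d}$. All matrices below are evaluated at $X$.

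\subsection{An Embedding}

For $k\in\Sc$, put $\hat g_k=y_kF_k^2A_k^\Hh$ and $\hat w_k=y_kF_k^2$. Then
\begin{equation}\label{eq:split}
y_k=\hat g_kA_k+\hat w_k,\qquad\sum_{k\in\Sc}\big(\|\hat g_k\|^2+\|\hat w_k\|^2\big)=\chi .
\end{equation}
For $k\in[K]$, let
\[
\Omega_k=\begin{bmatrix}I\\A_k\end{bmatrix}F_k^2\begin{bmatrix}I&A_k^\Hh\end{bmatrix}
\]
be the orthogonal projector onto the graph of $A_k$. Define
\begin{align*}
\Theta(X,y)&=\big(X,\ (\Omega_k)_{k\in[K]},\ (\hat g_k,\hat w_k)_{k\in\Sc}\big)\in\mathbb R^N,\\
J(X,y)&=\det\big(I+\hat\Gamma\hat\Gamma^\Hh\big)\prod_{k\in\Sc}\det(I+A_k^\Hh A_k),\qquad\hat\Gamma=\Gamma_\Sc(X,\hat g).
\end{align*}
Here $N=O(K(M+T)^2)$, $J\ge1$, and $\|\Theta\|^2=\|X\|^2+KT+\chi$. By \eqref{eq:split}, $(X,y)$ is a smooth function of $\Theta$, so $\Theta$ is an embedding.

The entries of $F_k^2$, $E_k$, $\Omega_k$, $\hat g_k$ and $\hat w_k$ are rational functions of $(X,y)$. They have the common denominator $\prod_k\det(I+A_k^\Hh A_k)$ and degree $O(KT)$. By the second form of the determinant in \eqref{eq:phi}, $J$ is rational of degree $O(MKT^2)$. None of the denominators has a real zero. These degree bounds do not depend on $\rho$ or the $\Rm_k$.

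\subsection{A Jacobian Bound}

Let $\Sigma$ be a smooth $2d$-dimensional submanifold of the $(X,y)$-space. Let $d\mathrm{vol}$ be the volume element that $\Theta$ induces on $\Sigma$, and let $|dy|$ be the pullback of Lebesgue measure under $(X,y)\mapsto y$. We claim that
\begin{equation}\label{eq:jac}
|dy|\le J\,d\mathrm{vol}\qquad\text{on }\Sigma .
\end{equation}

Use a dot for the derivative along a tangent vector. The matrices
\[
U_k=\begin{bmatrix}I\\A_k\end{bmatrix}F_k,\qquad
U_k^\perp=\begin{bmatrix}-A_k^\Hh\\I\end{bmatrix}E_k^{1/2}
\]
have orthonormal columns that span the graph of $A_k$ and its orthogonal complement. Differentiating $\Omega_k\left[\begin{smallmatrix}I\\A_k\end{smallmatrix}\right]=\left[\begin{smallmatrix}I\\A_k\end{smallmatrix}\right]$ gives
\[
(U_k^\perp)^\Hh\,\dot\Omega_k\,U_k=E_k^{1/2}\dot A_kF_k .
\]
Hence $\xi=Q^{1/2}\vect\dot X$ satisfies
\[
\|\xi\|^2=\|\dot X\|_X^2\le\|\dot X\|^2+\sum_k\|\dot\Omega_k\|^2 .
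\]

Next, differentiate \eqref{eq:split} and multiply on the right by $F_k$:
\[
\dot y_kF_k=\sqrt\rho\,\hat g_k\Rm_k^{1/2}\dot XF_k+\eta_k,\qquad
\eta_k=\begin{bmatrix}\dot{\hat w}_k&\dot{\hat g}_k\end{bmatrix}U_k .
\]
Stacking the transposed rows, we obtain
\[
(\dot y_kF_k)_{k\in\Sc}=\hat\Gamma\xi+\eta,\qquad\|\xi\|^2+\|\eta\|^2\le\|\dot\Theta\|^2 .
\]
So the unit ball of the tangent space is mapped into the ellipsoid $\{\hat\Gamma\xi+\eta:\|\xi\|^2+\|\eta\|^2\le1\}$. Its volume is $\det(I+\hat\Gamma\hat\Gamma^\Hh)$ times that of the unit ball of $\CC^d$. Undoing the factors $F_k$ multiplies real volumes by $\prod_{k\in\Sc}\det(F_k^{-2})$. This proves \eqref{eq:jac}.

\subsection{The Output Density}

Let $\Psi=\ln J+\|\Theta\|^2$. Apply Sard's theorem to $(X,y)\mapsto(-\nabla_X\Psi,y)$, and then Fubini's theorem. They give a vector $a\in\mathbb R^{2MT}$ with $\|a\|\le1$ such that, for almost every $y$, all critical points of $X\mapsto\Psi(X,y)+\langle a,X\rangle$ are nondegenerate. Define
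\[
q(y)=\frac1Z\,\sup_X\,e^{-\Psi(X,y)-\langle a,X\rangle},
\]
where $Z$ is the integral of the supremum over $y$. We now bound $Z$.

Let $\Sigma$ be the set of points at which $\nabla_X\Psi=-a$ and the Hessian in $X$ is invertible. It is a smooth $2d$-dimensional manifold, locally a graph over $y$. Since $\Psi\ge\|X\|^2$, the supremum is attained, and for almost every $y$ it is attained on $\Sigma$. Using \eqref{eq:jac} and $\|X\|\le\|\Theta\|\le(1+\|\Theta\|^2)/2$,
\[
Z\le\int_\Sigma e^{-\Psi-\langle a,X\rangle}\,|dy|
\le e^{1/2}\int_\Sigma e^{-\|\Theta\|^2/2}\,d\mathrm{vol}.
\]
By the Cauchy--Binet formula, $d\mathrm{vol}\le\sum_{\mathcal I}|d\Theta_{\mathcal I}|$, where $\mathcal I$ runs over the sets of $2d$ coordinates of $\Theta$. The area formula then gives
\[
Z\le e^{1/2}\sum_{\mathcal I}\int_{\mathbb R^{2d}}e^{-\|p\|^2/2}\,n_{\mathcal I}(p)\,dp .
\]
Here $n_{\mathcal I}(p)$ counts the points of $\Sigma$ at which $\Theta_{\mathcal I}=p$ and the differential of $\Theta_{\mathcal I}|_\Sigma$ is invertible.

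Each such point is a nondegenerate solution of the square system
\[
\nabla_X\Psi+a=0,\qquad\Theta_{\mathcal I}-p=0 .
\]
Because $J\ge1$, the gradient of $\ln J$ is rational and its denominator has no real zero. Clearing denominators therefore preserves nondegeneracy. It leaves $2MT+2d$ polynomial equations of degree at most $D=O(MKT^2)$. By B\'ezout's theorem, the number of nondegenerate solutions is at most the product of the degrees~\cite[Sec.~11.5]{BCR}. Therefore
\[
Z\le e^{1/2}\,N^{2d}\,(2\pi)^d\,D^{2MT+2d},\qquad\text{so}\qquad
\log Z\le O\big((M+K)T\log(2MKT)\big).
\]

\subsection{Completing the Proof}

For every $X$ and $y$, the definition of $q$ gives
\[
-\log q(y)\le\log Z+\sum_{k\in\Sc}\psi(A_k)+\psi(\hat\Gamma)+\big(\|X\|^2+KT+\chi+\|X\|\big)\log e .
\]
For fixed $X$, apply Lemma~\ref{lem:logdet}(b) at the point $\hat g$. Since $\|\hat g\|^2\le\chi$,
\[
\psi(\hat\Gamma)\le\varphi_\Sc(X)+d\big(2+\log(1+\chi)\big).
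\]
The last three displays give \eqref{eq:key}. \hfill$\blacksquare$

\end{document}
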